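\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Full-codebook indistinguishability of Encrypted Davies--Meyer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Encrypted Davies--Meyer (EDM) construction turns two independent random permutations of $\{0,1\}^n$ into the function $x\mapsto\pi_2(\pi_1(x)\oplus x)$. Cogliati and Seurin conjectured that it stays pseudorandom up to about $2^n$ queries. Existing proofs stop at $2^n/\mathrm{poly}(n)$ classical queries and, to our knowledge, at $2^{n/3}$ quantum queries. We show that no limit on the queries is needed: the $\chi^2$ divergence between the entire table of EDM and a uniformly random function is $(1+o(1))2^{-n}$. Every classical or quantum distinguisher therefore has advantage $O(2^{-n/2})$. We also show that the best advantage with $q$ adaptive classical queries is $\Theta(q/2^{3n/2})$ for $2^{n/2}\le q\le 2^n$, and we obtain an average-case mirror theorem at full density. The proof combines a count of set partitions with a spectral bound on permanents.
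\end{abstract}

\section{Introduction}
Let $G=\{0,1\}^n$ and $N=2^n$. Here are two ways to fill in the table of a function $f:G\to G$.
\begin{itemize}
\item Under $\bP$, draw independent uniform permutations $\pi_1,\pi_2$ of $G$ and set $f(x)=\pi_2(\pi_1(x)\oplus x)$.
\item Under $\bU$, draw the $N$ values $f(x)$ independently and uniformly.
\end{itemize}
How much of the table must an observer read in order to tell $\bP$ from $\bU$?

The first recipe is the \emph{Encrypted Davies--Meyer} construction of Cogliati and Seurin \cite{CS16}. They proved that about $N^{2/3}$ entries are needed, and conjectured that the truth is close to $N$. Later work reached $N/\mathrm{poly}(n)$ entries \cite{DHT17,MN17,CDNPS23}. One might expect the two laws to separate once most of the table has been read, because the permutations then have few unused values left. This does happen for the best known alternative, $\pi_1(x)\oplus\pi_2(x)$, whose values always sum to zero.

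We prove that for EDM the two laws never separate:
\begin{equation}\label{eq:headline}
\chi^2(\bP\|\bU)=\frac1N+O(N^{-3/2}).
\end{equation}
This estimate bears on three questions.

\medskip\noindent\textbf{Building functions from permutations.}
A block cipher is modeled as a random permutation, while many of its uses call for a random function \cite{BKR98,HWKS98}. One permutation of $G$ cannot produce a nearly uniform table, since $N!/N^N$ is exponentially small. By \eqref{eq:headline}, two permutations can, with one call to each per entry.

\medskip\noindent\textbf{Superposition queries.}
A quantum distinguisher may query all inputs in superposition, so arguments based on a list of observed entries do not apply to it. We know of no earlier bound for EDM in this model beyond the generic $O(q^3/N)$. A statement about the whole table is indifferent to how the table is accessed.

\medskip\noindent\textbf{Counting solutions in distinct unknowns.}
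The probability $\bP(f)$ is proportional to the number of solutions of a system of XOR equations in distinct unknowns. Such counts are the subject of Patarin's mirror theory \cite{Pat10}, whose general theorems require the unknowns to occupy a small fraction of $G$. In our system they occupy all of it.

\medskip
Our main theorem identifies the likelihood ratio up to a lower-order error. Two statistics appear in it.

\begin{definition}
A \emph{pair} is a two-element set $e=\{x,y\}\subseteq G$, and its \emph{direction} is $x\oplus y$. Two distinct pairs are \emph{parallel} if they have the same direction; they are then disjoint. Put $\xi_e(f)=N\ind{f(x)=f(y)}-1$ and
\[
\Psi_2=\frac1{(N-1)^2}\sum_{e}\xi_e,\qquad
\Psi_4=\frac2{N^3}\sum_{\{e,e'\}\text{ parallel}}\xi_e\,\xi_{e'}.
\]
\end{definition}

\begin{thm}\label{thm:main}
The likelihood ratio $L=\mathrm{d}\bP/\mathrm{d}\bU$ satisfies, in $L^2(\bU)$,
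\[
\|L-1-\Psi_2-\Psi_4\|=O(N^{-1}).
\]
The functions $\Psi_2$ and $\Psi_4$ are orthogonal, and each has squared norm $\frac1{2N}+O(N^{-2})$. In particular \eqref{eq:headline} holds. Moreover, $\TV(\bP,\bU)=\Theta(N^{-1/2})$.
\end{thm}

So half of the divergence comes from a slight excess of collisions, and the other half from a slight excess of parallel collisions. The same expansion gives bounds that depend on the number of queries.

\paragraph{Classical queries.}
The advantage of a distinguisher is the absolute difference between its acceptance probabilities under $\bP$ and $\bU$. Let $\Adv^{\rm c}(q)$ be the largest advantage achievable with $q$ adaptive classical queries to $f$.

\begin{thm}\label{thm:classical}
For $1\le q\le N$ we have $\Adv^{\rm c}(q)=O(q/N^{3/2})$. For $\sqrt N\le q\le N$ we have $\Adv^{\rm c}(q)=\Theta(q/N^{3/2})$.
\end{thm}

The previous best bound was of order $q/N$, for $q\le N/\mathrm{poly}(n)$ \cite{MN17,CDNPS23}.

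\paragraph{Quantum queries.}
Define $\Adv^{\rm qu}(q)$ in the same way for algorithms that make $q$ calls to the unitary $|x,y\rangle\mapsto|x,y\oplus f(x)\rangle$.

\begin{thm}\label{thm:quantum}
For every $q\ge1$,
\[
\Adv^{\rm qu}(q)=O\left(\min\left\{\frac{q^4}{N^2}+\frac1N,\ \frac1{\sqrt N}\right\}\right).
\]
\end{thm}

All three theorems are asymptotic. Their constants are absolute but very large; see Section~\ref{sec:limits}.

\subsection{Notation}
From now on $G=\mathbb F_2^n$ and $+$ denotes XOR. Logarithms are natural, and implied constants are absolute. We write $[k]=\{1,\dots,k\}$ and $(N)_k=N(N-1)\cdots(N-k+1)$, and we often use $(N)_k\ge(N/e)^k$ for $k\le N$. The set of $k$-tuples of distinct elements of $G$ is $D_k$. The letter $\sigma$ denotes a uniform permutation of $G$.

Norms and inner products on $G^k$ and $G^G$ refer to the uniform probability measure. Thus $\chi^2(\bP\|\bU)=\|L-1\|^2$ and $\TV(\bP,\bU)=\frac12\bE_\bU|L-1|\le\frac12\|L-1\|$. A function on $G^k$ is \emph{centered} if averaging it over any one coordinate gives zero. For $a\in G$ let $\chi_a(x)=(-1)^{a\cdot x}$. For $\alpha\in G^k$ let $\chi_\alpha(v)=\prod_i\chi_{\alpha_i}(v_i)$ and $\widehat g(\alpha)=\langle g,\chi_\alpha\rangle$. Finally, $\ker v$ is the partition of $[k]$ into the level sets of $v\in G^k$, and $|\cP|$ is the number of blocks of a partition $\cP$.

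\subsection{Proof techniques}
We expand $L$ into orthogonal terms $L_S$ indexed by sets $S$ of inputs. Then $\chi^2(\bP\|\bU)=\sum_{k\ge1}W_k$, where $W_k=\sum_{|S|=k}\|L_S\|^2$. We prove two bounds:
\[
W_k\le k^{O(k)}N^{-\lceil k/2\rceil+\lfloor k/4\rfloor}
\qquad\text{and}\qquad
W_k\le N^{O(1)}e^{-k/4}.
\]
The first is useful for small $k$. It comes from counting patterns of coincidences.

The second bound is the main difficulty. Before $\pi_2$ is applied, the density has squared norm $N^N/N!\approx e^N$, and almost all of this must be removed. Averaging over $\pi_2$ is an orthogonal projection, so $W_k$ is a sum of squares indexed by tuples of distinct inputs. We may therefore add in the tuples with repeated inputs, and the enlarged sum is diagonal in the Fourier basis.

The enlargement can cost a factor $e^k$, which we handle in two ways. If the entries of a frequency $\alpha$ are not concentrated in a subspace of bounded dimension, the projection shrinks $\chi_\alpha$ enough to pay the cost. If they are concentrated, $\chi_\alpha$ sees only a few bits of most inputs, and the cost is much smaller. A permanent inequality shows that frequencies of this second kind have little total mass.

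\subsection{Related work}
Cogliati and Seurin \cite{CS16} proved $\Adv^{\rm c}(q)=O(q^{3/2}/N)$. Dai, Hoang and Tessaro \cite{DHT17} extended security to about $N^{3/4}$ queries with their chi-squared method. Mennink and Neves \cite{MN17} derived a bound of order $q/N$, for $q\le N/\mathrm{poly}(n)$, from Patarin's mirror theorem \cite{Pat10}. Cogliati, Dutta, Nandi, Patarin and Saha \cite{CDNPS23} later gave a complete proof of a mirror theorem in the range required. These works confirm the classical conjecture up to a factor $\mathrm{poly}(n)$. They do not cover the remaining range, the true order of the advantage, or superposition queries.

The results closest to ours concern the sum $\pi_1(x)+\pi_2(x)$. Eberhard \cite{Ebe17} obtained the bound $O(q/N^{3/2})$ for $q<N$ by Fourier analysis, and Dinur \cite{Din24} gave tight bounds with explicit constants. Choi, Hhan and Jang \cite{CHJ26} and Bhaumik, Guo, Guo and Jha \cite{BGGJ26} recently used Fourier analysis to prove quantum security of this sum.

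Our proof borrows several tools. Dividing the Fourier coefficients of the set of bijections into concentrated and spread families, and expanding over set partitions, are ideas of Eberhard, Manners and Mrazovi\'c \cite{EMM19,EMM23}. The inequality in Lemma~\ref{lem:perm} is due to Han and Niles-Weed \cite{HNW24}, and the functions $\phi_k$ below are the terms of their doubly centered expansion in the noiseless case. To handle adaptive queries we use an argument of Schramm and Steif \cite{SS10}.

\subsection{Organization}
Section~\ref{sec:app} draws two consequences from Theorem~\ref{thm:main}, and Section~\ref{sec:fail} explains why the standard arguments do not prove it. Sections~\ref{sec:low} and~\ref{sec:high} establish the two bounds on $W_k$. Section~\ref{sec:disc} contains the lower bounds and the remaining questions. The query-dependent upper bounds are proved in Appendix~\ref{sec:deferred}.

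\section{Applications}\label{sec:app}
\subsection{Rare events and many users}
A bound on total variation says nothing about events of probability below $N^{-1/2}$, and it loses a factor $u$ over $u$ independent instances. The $\chi^2$ bound does better on both counts.

\begin{cor}
Every $p:G^G\to[0,1]$ satisfies $\bE_\bP\,p\le2\,\bE_\bU\,p+O(1/N)$. For every $u\ge1$,
\[
\TV(\bP^{\otimes u},\bU^{\otimes u})=O\big(\sqrt{u/N}\big).
\]
\end{cor}
\begin{proof}
Write $\chi^2=\chi^2(\bP\|\bU)$. By Cauchy--Schwarz, $\bE_\bP p-\bE_\bU p\le(\chi^2\,\bE_\bU p)^{1/2}\le\bE_\bU p+\chi^2/4$. The divergence between the product measures is $(1+\chi^2)^u-1$, which is $O(u/N)$ for $u\le N$. For $u>N$ the claim is trivial.
\end{proof}

Take $p(f)$ to be the success probability of any algorithm with access to $f$. Every bound on inversion, collision finding or forgery for a random function then transfers to EDM, with a factor $2$ and an additive $O(1/N)$. The second claim shows that the complete tables of $o(N)$ independent users are jointly indistinguishable from random.

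\subsection{Mirror theory at full density}
Let $\mathcal N(f)$ be the number of pairs $(\pi,\tau)$ of permutations of $G$ such that
\begin{equation}\label{eq:mirror}
\pi(x)+\tau(f(x))=x\qquad\text{for all }x\in G.
\end{equation}
A solution moves the fibers $f^{-1}(v)$ by distinct translations $\tau(v)$ so that they tile $G$.

\begin{cor}
For every $\varepsilon>0$, all but a fraction $O(\varepsilon^{-2}N^{-1})$ of the functions $f:G\to G$ satisfy
\[
\left|\mathcal N(f)-\frac{N!^2}{N^N}\right|\le\varepsilon\,\frac{N!^2}{N^N}.
\]
In particular, all but a fraction $O(1/N)$ of all functions have the form $\pi_2(\pi_1(x)+x)$.
\end{cor}
\begin{proof}
We have $L(f)=N^N\mathcal N(f)/N!^2$. Apply Chebyshev's inequality and \eqref{eq:headline}.
\end{proof}

\section{Why the standard arguments fall short}\label{sec:fail}
\subsection{Reduction to one permutation}
If $\pi_1$ is replaced by a random function, then $f$ is exactly uniform. The switching lemmas therefore give $\Adv^{\rm c}(q)=O(q^2/N)$ and $\Adv^{\rm qu}(q)=O(q^3/N)$ \cite{Zha15}. This argument works equally well when $\pi_2$ is public. In that case the observer can compute $\pi_1$ from $f$, and the distance between the full tables is $1-N!/N^N$.

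\subsection{Reduction to a sum of permutations}
On a set of inputs where $f$ is injective, \eqref{eq:mirror} is the system that arises for the sum of two permutations. Each collision, however, makes two equations share an unknown, and a typical table has about $N/2$ collisions. In any case \eqref{eq:headline} is false for the sum, which is supported on a set of $\bU$-measure $1/N$.

\subsection{Pointwise counting}
Mirror theorems bound the number of solutions from below for every consistent system with small connected components. No such bound holds at full density. Let $n\ge2$, and let $f$ have exactly one colliding pair. If \eqref{eq:mirror} had a solution, then $\pi(x)+x$ would take some value $v$ twice, miss some value $v'$, and take all other values once. Its sum over $x$ would be $v+v'\ne0$. But this sum is always zero, so $\mathcal N(f)=0$. We must therefore average over $f$.

\section{Low degrees via set partitions}\label{sec:low}
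\subsection{The orthogonal expansion}
For $1\le k\le N$ and $y\in G^k$, define
\[
\phi_k(y)=\bE_{z\in D_k}\prod_{i=1}^k\big(N\ind{y_i=z_i}-1\big),
\]
and put $\phi_0=1$. The function $\phi_k$ is symmetric and centered, and $\phi_1=0$. Since $N\ind{y=z}-1=\sum_{a\ne0}\chi_a(y)\chi_a(z)$, we have
\begin{equation}\label{eq:phihat}
\widehat\phi_k(\alpha)=\bE_{z\in D_k}\chi_\alpha(z)\qquad\text{for }\alpha\in(G\setminus\{0\})^k,
\end{equation}
and all other Fourier coefficients vanish.

For a function $g$ on $G^k$ and a tuple $x\in G^k$, let
\[
T_xg(v)=g(v+x),\qquad \Pi g(v)=\bE_\sigma\, g(\sigma(v_1),\dots,\sigma(v_k)).
\]
Both operators preserve centered functions. The operator $\Pi$ is conditional expectation given $\ker v$, so it is an orthogonal projection.

With $\sigma=\pi_2^{-1}$, the likelihood ratio is
\[
L(f)=\bE_{\sigma,\pi_1}\prod_{x\in G}N\ind{\sigma(f(x))+x=\pi_1(x)}.
\]
Write each factor as $1+(N\ind{\cdots}-1)$ and expand. This gives $L=\sum_{S\subseteq G}L_S$, where $L_\emptyset=1$ and
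\[
L_S(f)=(\Pi T_x\phi_k)\big(f(x_1),\dots,f(x_k)\big)\qquad\text{for }S=\{x_1,\dots,x_k\}.
\]
Each $L_S$ is centered in the coordinates of $S$, so the terms are orthogonal. Put $L_k=\sum_{|S|=k}L_S$. Then
\begin{equation}\label{eq:Wk}
W_k=\|L_k\|^2=\binom Nk\,\bE_{x\in D_k}\|\Pi T_x\phi_k\|^2 .
\end{equation}

\subsection{A warm-up: degree two}
For a pair $e=\{x,y\}$, the function $L_e$ has mean zero and depends only on whether $f(x)=f(y)$. It is therefore a multiple of $\xi_e$. Under $\bP$, a collision on $e$ means $\pi_1(x)+\pi_1(y)=x+y$, which has probability $1/(N-1)$. Hence $\langle L,\xi_e\rangle=1/(N-1)$. Since $\|\xi_e\|^2=N-1$, we get
\begin{equation}\label{eq:two}
L_2=\Psi_2,\qquad \|\Psi_2\|^2=\frac{N}{2(N-1)^2}.
\end{equation}

\subsection{General degrees}
\begin{prop}\label{prop:low}
For $2\le k\le N$, we have $W_k\le k^{O(k)}N^{-\lceil k/2\rceil+\lfloor k/4\rfloor}$.
\end{prop}

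The proof uses M\"obius inversion on the partitions of $[k]$. There are at most $k^k$ partitions, and the M\"obius function is at most $k!$ in absolute value. For a partition $\cQ$, let $g[\cQ]$ be the average of $g(v)$ over the $N^{|\cQ|}$ tuples $v$ that are constant on each block of $\cQ$.

\begin{lemma}\label{lem:proj}
If $2\le k\le N$ and $g$ is centered on $G^k$, then
\[
\|\Pi g\|^2\le k^{O(k)}\sum_{\cQ}N^{|\cQ|-k}\,g[\cQ]^2,
\]
where $\cQ$ ranges over the partitions of $[k]$ without singleton blocks.
\end{lemma}
\begin{proof}
For uniform $v\in G^k$,
\[
\|\Pi g\|^2=\sum_\cP\frac{\big(\bE\,g(v)\ind{\ker v=\cP}\big)^2}{\Pr(\ker v=\cP)}.
\]
The denominator equals $(N)_{|\cP|}N^{-k}\ge e^{-k}N^{|\cP|-k}$. By M\"obius inversion, the expectation in the numerator is $\sum_{\cQ}\mu(\cP,\cQ)N^{|\cQ|-k}g[\cQ]$, summed over the coarsenings $\cQ$ of $\cP$. Apply Cauchy--Schwarz and use $|\cQ|\le|\cP|$. If $\cQ$ has a singleton block, then $g[\cQ]=0$ because $g$ is centered.
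\end{proof}

\begin{lemma}\label{lem:point}
Let $2\le k\le N$. If $\ker y$ has $s$ singleton blocks, then $|\phi_k(y)|\le k^{O(k)}N^{-\lceil s/2\rceil}$. If $k=4$ and $\ker y$ consists of two blocks of size two, then $\phi_4(y)=1+O(1/N)$.
\end{lemma}
\begin{proof}
Removing the distinctness of the $z_i$ by M\"obius inversion gives
\[
\phi_k(y)=\frac{N^k}{(N)_k}\sum_\cP\prod_{B\in\cP}(-1)^{|B|-1}(|B|-1)!\,\kappa_B,
\qquad
\kappa_B=\sum_{z\in G}\prod_{i\in B}\Big(\ind{y_i=z}-\frac1N\Big).
\]
If $|B|=1$ then $\kappa_B=0$, so let $|B|\ge2$. Call an index \emph{isolated} if it forms a singleton of $\ker y$, and let $s_B$ be the number of isolated indices in $B$. There are three kinds of terms in $\kappa_B$.
\begin{itemize}
\item The values $z\notin\{y_i:i\in B\}$ contribute at most $N^{1-|B|}$ in total.
\item A value $z=y_i$ with $i\in B$ isolated contributes at most $N^{1-|B|}$.
\item A value $z=y_i$ with $i\in B$ not isolated contributes at most $N^{-s_B}$.
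\end{itemize}
Both $|B|-1$ and $s_B$ are at least $\lceil s_B/2\rceil$. So $|\kappa_B|\le(k+1)N^{-\lceil s_B/2\rceil}$, and the first claim follows.

For the second claim, the partition $\cP=\ker y$ contributes $(1-1/N)^2$ to the sum. The other two pairings and the one-block partition contribute $O(N^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
By \eqref{eq:Wk} and Lemma~\ref{lem:proj},
\begin{equation}\label{eq:count}
W_k\le k^{O(k)}\sum_\cQ N^{-|\cQ|-k}\sum_{x\in D_k}\sum_{v,v'}|\phi_k(v+x)|\,|\phi_k(v'+x)|,
\end{equation}
where $\cQ$ has no singletons and $v,v'$ are constant on its blocks. Fix $\cQ$ and the two partitions $\cR=\ker(v+x)$ and $\cR'=\ker(v'+x)$, and assume that some triple $(x,v,v')$ realizes them. Let $s$ and $s'$ be the numbers of singletons of $\cR$ and $\cR'$. Let $c$ be the number of blocks of the join $\cQ\vee\cR'$.

The pair $(x,v)$ is determined by $v$ and $v+x$, so it has at most $N^{|\cQ|+|\cR|}$ values. For a given $x$, any two admissible $v'$ differ by a tuple that is constant on the blocks of both $\cQ$ and $\cR'$. So $v'$ has at most $N^c$ values. By Lemma~\ref{lem:point}, the triple $(\cQ,\cR,\cR')$ contributes at most $k^{O(k)}N^{E}$ to \eqref{eq:count}, where
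\[
E=-k+\big(|\cR|-\lceil s/2\rceil\big)+\big(c-\lceil s'/2\rceil\big).
\]
Since $|\cR|\le s+(k-s)/2$, the first bracket is at most $\lfloor k/2\rfloor$.

Now consider a block of $\cQ\vee\cR'$. If it contains two or more blocks of $\cQ$, it has at least four elements. There are at most $\lfloor k/4\rfloor$ such blocks. Otherwise it is a single block of $\cQ$. On it, $v'$ is constant and $x$ is injective, so all of its elements are singletons of $\cR'$. There are at most $s'/2$ blocks of this kind. The second bracket is thus at most $\lfloor k/4\rfloor$, and $E\le-\lceil k/2\rceil+\lfloor k/4\rfloor$.
\end{proof}

\subsection{Degree four}
For fixed $k\ge3$, Proposition~\ref{prop:low} gives $W_k=O(N^{-2})$ unless $k=4$. That degree has a main term.

\begin{lemma}\label{lem:four}
We have $\|L_4-\Psi_4\|^2=O(N^{-2})$ and $\|\Psi_4\|^2=\frac1{2N}+O(N^{-2})$.
\end{lemma}
\begin{proof}
Call $x\in D_4$ a \emph{plane} if $x_1+x_2+x_3+x_4=0$. There are $(N)_3$ planes. Write $\xi_{ij}=N\ind{v_i=v_j}-1$. The part of $\Psi_4$ belonging to the set $\{x_1,\dots,x_4\}$ is given by
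\[
g_x(v)=\frac2{N^3}\,\ind{x\text{ is a plane}}\,(\xi_{12}\xi_{34}+\xi_{13}\xi_{24}+\xi_{14}\xi_{23}).
\]
Each of the three products has squared norm $(N-1)^2$, and any two have inner product $N-1$. So
\[
\|\Psi_4\|^2=\frac{(N)_3}{24}\cdot\frac4{N^6}\big(3(N-1)^2+6(N-1)\big)=\frac1{2N}+O(N^{-2}).
\]

The function $g_x$ is centered and $\Pi g_x=g_x$. Put $h_x=T_x\phi_4-g_x$. By Lemma~\ref{lem:proj}, it suffices to show that $N^{|\cQ|-4}\sum_{x\in D_4}h_x[\cQ]^2=O(N^{-2})$ for each $\cQ$ without singletons.

Suppose $\cQ$ has one block. Then $(T_x\phi_4)[\cQ]=O(N^{-2})$ by Lemma~\ref{lem:point}, and $g_x[\cQ]=O(N^{-1})$ on planes. The quantity to be bounded is $N^{-3}\,O(N^4N^{-4}+N^3N^{-2})=O(N^{-2})$.

By symmetry, the remaining case is $\cQ=\{\{1,2\},\{3,4\}\}$. Here $(T_x\phi_4)[\cQ]$ is the average of
\[
\phi_4(w+x_1,\,w+x_2,\,w'+x_3,\,w'+x_4)
\]
over $w,w'\in G$. The four arguments are distinct unless $w+w'$ equals one of $x_1+x_3$, $x_1+x_4$, $x_2+x_3$, $x_2+x_4$. If $x$ is not a plane, these are four different values, and each causes exactly one coincidence. Lemma~\ref{lem:point} then shows that the average is $O(N^{-2})$. If $x$ is a plane, they are two different values, and each causes two coincidences. The average is then $2/N+O(N^{-2})$, while $g_x[\cQ]=2(N^2-1)/N^3$. In both cases $h_x[\cQ]=O(N^{-2})$, which is enough.
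\end{proof}

\section{High degrees via permanents}\label{sec:high}
This section proves the following bound and then assembles Theorem~\ref{thm:main}.

\begin{prop}\label{prop:high}
For all large $n$ and all $1\le k\le N$, we have $W_k\le N^{O(1)}e^{-k/4}$.
\end{prop}

\subsection{Passing to independent inputs}
For $a\in G$ let $\lambda_\sigma(a)=\bE_{v\in G}\,\chi_a(v+\sigma(v))$. If the tuple $x$ in \eqref{eq:Wk} had independent entries, the average would be diagonal in the Fourier basis.

\begin{lemma}\label{lem:iid}
Every real function $g$ on $G^k$ satisfies
\[
\bE_{x\in G^k}\|\Pi T_xg\|^2=\sum_\alpha\widehat g(\alpha)^2\;\bE_\sigma\prod_{i=1}^k\lambda_\sigma(\alpha_i).
\]
\end{lemma}
\begin{proof}
We have $\Pi T_xg=\sum_\alpha\widehat g(\alpha)\chi_\alpha(x)\,\Pi\chi_\alpha$. By orthogonality in $x$, the left side equals $\sum_\alpha\widehat g(\alpha)^2\|\Pi\chi_\alpha\|^2$. Since $\Pi$ is an orthogonal projection, $\|\Pi\chi_\alpha\|^2=\langle\chi_\alpha,\Pi\chi_\alpha\rangle=\bE_\sigma\prod_i\lambda_\sigma(\alpha_i)$.
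\end{proof}

The uniform law on $D_k$ is at most $e^k$ times the uniform law on $G^k$. The comparison is much cheaper when only a few bits of most entries are visible.

\begin{lemma}\label{lem:labels}
Let $a_1,\dots,a_r\in G$ be linearly independent. Call $\ell(z)=(a_1\cdot z,\dots,a_r\cdot z)$ the \emph{label} of $z$, and put $K_r=(N+1)^{2^r}$.
\begin{enumerate}
\item The law of $(\ell(\sigma(v)))_{v\in G}$ is at most $K_r$ times the uniform law.
\item If $x$ is uniform on $D_k$ and $J\subseteq[k]$, then the law of $\big((x_i)_{i\in J},(\ell(x_i))_{i\notin J}\big)$ is at most $K_re^{|J|}$ times the uniform law.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M=N/2^r$. The sequence in part 1 is distributed as $N$ independent uniform labels, conditioned on each label appearing exactly $M$ times. This histogram is the most likely of at most $K_r$ histograms, so it has probability at least $1/K_r$.

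For part 2, the labels of all $k$ entries take any given value with probability at most $K_r2^{-rk}$, by part 1. Given these labels, suppose that $j_b$ indices of $J$ carry the label $b$. Then $(x_i)_{i\in J}$ takes each compatible value with probability $\prod_b1/(M)_{j_b}\le(e/M)^{|J|}$. The uniform law gives each point mass $2^{-rk}M^{-|J|}$, and the claim follows.
\end{proof}

Next we show that $\lambda_\sigma$ is rarely large in many independent directions. For $r\le n$ define
\[
\rho_r=\rho_r(\sigma)=\max_{a_1,\dots,a_r\text{ independent}}\ \min_{j}|\lambda_\sigma(a_j)|.
\]
In particular $\rho_1=\max_{a\ne0}|\lambda_\sigma(a)|$, and $\rho_r\le\rho_1$.

\begin{lemma}\label{lem:rho}
For every $k\ge1$, we have $\bE\,\rho_r^k\le(2N)^rK_r\big(\frac{k}{erN}\big)^{k/2}$.
\end{lemma}
\begin{proof}
For independent $a_1,\dots,a_r$ and signs $\epsilon_1,\dots,\epsilon_r$, let
\[
Y=N\sum_j\epsilon_j\lambda_\sigma(a_j)=\sum_{v\in G}\sum_{j=1}^r\epsilon_j\,\chi_{a_j}(v)\,\chi_{a_j}(\sigma(v)).
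\]
There are at most $(2N)^r$ such variables, and one of them is at least $rN\rho_r$. By Lemma~\ref{lem:labels}, $\bE Y_+^k\le K_r\,\bE Z_+^k$, where $Z$ is a sum of $m=rN$ independent uniform signs. For $\theta>0$,
\[
\bE Z_+^k\le\Big(\frac k{e\theta}\Big)^k\,\bE e^{\theta Z}\le\Big(\frac k{e\theta}\Big)^ke^{\theta^2m/2}.
\]
At $\theta=\sqrt{k/m}$ the right side equals $(km/e)^{k/2}$. Divide by $m^k$.
\end{proof}

\subsection{Fourier mass as a permanent}
The inequality in the next lemma is the permanent bound of \cite{HNW24}. Our matrix may have negative entries, so we repeat their short proof, which needs only positive semidefiniteness.

\begin{lemma}\label{lem:perm}
Let $t(0)=1$ and $t(a)\in[0,1)$ for $a\ne0$. Let $A$ be the $N\times N$ matrix with entries $A_{zz'}=\frac1N\sum_at(a)\chi_a(z+z')$. Then
\[
\sum_{k=0}^N\binom Nk\sum_\alpha\widehat\phi_k(\alpha)^2\prod_{i=1}^kt(\alpha_i)
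=\frac{N^N}{N!}\Perm(A)\le\prod_{a\ne0}\frac1{1-t(a)}.
\]
\end{lemma}
\begin{proof}
For independent uniform permutations $\pi,\pi'$,
\[
\frac{N^N}{N!}\Perm(A)=\bE\prod_{x\in G}NA_{\pi(x)\pi'(x)}
=\sum_{\alpha\in G^G}\Big(\bE\prod_x\chi_{\alpha_x}(\pi(x))\Big)^2\prod_xt(\alpha_x).
\]
Grouping the $\alpha$ by their support and using \eqref{eq:phihat} gives the identity.

The matrix $A$ is symmetric with eigenvalues $t(a)\ge0$. Let $Z$ be a circular complex Gaussian vector with covariance $A$. Then $\sum_z|Z_z|^2$ is distributed as $\sum_at(a)E_a$, where the $E_a$ are independent standard exponential variables. By Wick's formula and the AM--GM inequality,
\[
\Perm(A)=\bE\prod_z|Z_z|^2\le N^{-N}\,\bE\Big(\sum_at(a)E_a\Big)^N
=\frac{N!}{N^N}\sum_{\sum_am_a=N}\ \prod_{a\ne0}t(a)^{m_a}.
\]
The exponents $(m_a)_{a\ne0}$ determine $m_0$. So the last sum is at most the product of the geometric series.
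\end{proof}

\begin{lemma}\label{lem:mass}
Let $1\le k\le N$.
\begin{enumerate}
\item We have $\binom Nk\|\phi_k\|^2\le(4eN/k)^{k/2}$.
\item Let $H$ be a subspace of $G$ and $0<\delta\le\frac12$. Let $\mathcal A$ be the set of $\alpha\in G^k$ with at most $\delta k$ entries outside $H$. Then
\[
\binom Nk\sum_{\alpha\in\mathcal A}\widehat\phi_k(\alpha)^2\le4N^{|H|}\Big(\frac{e^2N}{\delta k}\Big)^{\delta k}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, take $t(a)=t\le\frac12$ for all $a\ne0$. Then $A_{zz'}=t\ind{z=z'}+(1-t)/N$, and expanding the permanent gives
\[
\frac{N^N}{N!}\Perm(A)=\sum_{j=0}^N\frac{(Nt)^j}{j!}(1-t)^{N-j}\le(1-t)^Ne^{Nt/(1-t)}\le e^{2Nt^2}.
\]
Hence $\binom Nk\|\phi_k\|^2\le t^{-k}e^{2Nt^2}$. Choose $t=\frac12\sqrt{k/N}$.

For part 2, take $t(a)=1-1/N$ on $H\setminus\{0\}$ and $t(a)=\delta k/N$ outside $H$. Every $\alpha\in\mathcal A$ has $\prod_it(\alpha_i)\ge\frac14(\delta k/N)^{\delta k}$. The upper bound in Lemma~\ref{lem:perm} is at most $N^{|H|}(1-\delta k/N)^{-N}\le N^{|H|}e^{2\delta k}$.
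\end{proof}

\subsection{Proof of Proposition~\ref{prop:high}}
Fix $\delta=1/100$ and an integer $r$ so that
\begin{equation}\label{eq:constants}
(e^4/\delta^2)^\delta\le e^{1/4},\qquad 2e\,r^{-\delta/2}\le e^{-1/4}.
\end{equation}
The first inequality holds for this $\delta$, and $r=7^{200}$ satisfies the second. Assume $n\ge r$. Since $r$ is an absolute constant, factors such as $(2N)^r$, $K_r$ and $N^{2^r}$ are $N^{O(1)}$.

Call $\alpha\in(G\setminus\{0\})^k$ \emph{concentrated} if some subspace of dimension $r$ contains all but at most $\delta k$ of its entries. Otherwise call it \emph{spread}. Split the Fourier series of $\phi_k$ accordingly as $\phi^{\rm co}+\phi^{\rm sp}$. Writing $W(g)=\binom Nk\bE_{x\in D_k}\|\Pi T_xg\|^2$, we have
\[
W_k\le2W(\phi^{\rm sp})+2W(\phi^{\rm co}).
\]

\paragraph{Spread frequencies.}
For each $\sigma$, the set $\{a\ne0:|\lambda_\sigma(a)|>\rho_r\}$ does not contain $r$ independent vectors. It therefore lies in a subspace of dimension $r$. A spread $\alpha$ has more than $\delta k$ entries outside that subspace, so
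\[
\prod_i|\lambda_\sigma(\alpha_i)|\le\rho_r^{\delta k}\rho_1^{(1-\delta)k}.
\]
By H\"older's inequality and Lemma~\ref{lem:rho}, the expectation of the right side is at most
\[
(\bE\rho_r^k)^\delta(\bE\rho_1^k)^{1-\delta}\le N^{O(1)}\,r^{-\delta k/2}\Big(\frac k{eN}\Big)^{k/2}.
\]
Pass from $D_k$ to $G^k$ at a cost of $e^k$, and apply Lemma~\ref{lem:iid} and part 1 of Lemma~\ref{lem:mass}. This gives
\[
W(\phi^{\rm sp})\le N^{O(1)}\,e^k\Big(\frac{4eN}k\Big)^{k/2}r^{-\delta k/2}\Big(\frac k{eN}\Big)^{k/2}
=N^{O(1)}\big(2e\,r^{-\delta/2}\big)^k.
\]
By \eqref{eq:constants}, this is at most $N^{O(1)}e^{-k/4}$.

\paragraph{Concentrated frequencies.}
To each concentrated $\alpha$ assign one pair $(H,J)$, where $H$ is a subspace of dimension $r$, the set $J\subseteq[k]$ has size at most $\delta k$, and $\alpha_i\in H$ for all $i\notin J$. This splits $\phi^{\rm co}$ into orthogonal pieces $\phi^{H,J}$. There are at most $N^r(e/\delta)^{\delta k}$ pieces.

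Choose a basis of $H$ and define labels as in Lemma~\ref{lem:labels}. For the frequencies of $\phi^{H,J}$, the sign $\chi_\alpha(x)$ depends only on $(x_i)_{i\in J}$ and $(\ell(x_i))_{i\notin J}$. The same is therefore true of the function $T_x\phi^{H,J}$. By part 2 of Lemma~\ref{lem:labels} and Lemma~\ref{lem:iid},
\[
\bE_{x\in D_k}\|\Pi T_x\phi^{H,J}\|^2
\le K_re^{\delta k}\,\bE_{x\in G^k}\|\Pi T_x\phi^{H,J}\|^2
\le K_re^{\delta k}\,\|\phi^{H,J}\|^2\,\bE\rho_1^k.
\]
Summing part 2 of Lemma~\ref{lem:mass} over $H$ gives
\[
\binom Nk\sum_{H,J}\|\phi^{H,J}\|^2=\binom Nk\|\phi^{\rm co}\|^2\le N^{O(1)}\Big(\frac{e^2N}{\delta k}\Big)^{\delta k}.
\]
Now apply Cauchy--Schwarz over the pieces, and Lemma~\ref{lem:rho} for $\rho_1$:
\begin{align*}
W(\phi^{\rm co})&\le N^{O(1)}\Big(\frac e\delta\Big)^{\delta k}e^{\delta k}\Big(\frac{e^2N}{\delta k}\Big)^{\delta k}\Big(\frac k{eN}\Big)^{k/2}\\
&=N^{O(1)}\Big(\frac{e^4}{\delta^2}\Big)^{\delta k}e^{-k/2}\Big(\frac kN\Big)^{(1/2-\delta)k}.
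\end{align*}
Since $k\le N$, this is at most $N^{O(1)}e^{-k/4}$ by \eqref{eq:constants}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Put $R_4=L_4-\Psi_4$, and $R_k=L_k$ for all other $k\ge3$. Since $L_1=0$ and $L_2=\Psi_2$, we have $L=1+\Psi_2+\Psi_4+\sum_{k\ge3}R_k$. We prove the slightly stronger estimate
\begin{equation}\label{eq:remainder}
\sum_{k\ge3}\sqrt k\,\|R_k\|=O(N^{-1}).
\end{equation}
Finitely many values of $n$ affect only the constant, so assume that $n$ is large. There are three ranges.
\begin{itemize}
\item For $3\le k\le8$, Proposition~\ref{prop:low} and Lemma~\ref{lem:four} give $\|R_k\|=O(N^{-1})$.
\item For $9\le k\le(\log N)^2$, Proposition~\ref{prop:low} gives $\sqrt k\,\|R_k\|\le\big((\log N)^{O(1)}N^{-1/8}\big)^k$. These terms sum to $(\log N)^{O(1)}N^{-9/8}$.
\item For $k>(\log N)^2$, Proposition~\ref{prop:high} shows that the terms sum to at most $N^{O(1)}e^{-(\log N)^2/8}$.
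\end{itemize}
This proves \eqref{eq:remainder}. The functions $\Psi_2$ and $\Psi_4$ are orthogonal because they have different degrees, and their norms are given in \eqref{eq:two} and Lemma~\ref{lem:four}. Hence $\|L-1\|=N^{-1/2}+O(N^{-1})$, which gives \eqref{eq:headline} and the upper bound on $\TV(\bP,\bU)$. The lower bound is the case $q=N$ of Lemma~\ref{lem:lower} below. \qed

\section{Discussion}\label{sec:disc}
\subsection{Tightness}
The excess of collisions alone accounts for the order of the classical advantage.

\begin{lemma}\label{lem:lower}
Let $Q\subseteq G$ have size $q\ge\sqrt N$. The laws of $f|_Q$ under $\bP$ and $\bU$ are at total variation distance $\Omega(q/N^{3/2})$.
\end{lemma}
\begin{proof}
Put $\Delta=q/N^{3/2}$ and $Y=\big(\binom q2(N-1)\big)^{-1/2}\sum_{e\subseteq Q}\xi_e$. Then $\bE_\bU Y=0$. Since $\bE_\bP\xi_e=1/(N-1)$, we also have $\bE_\bP Y\ge\Delta/2$.

We claim that $\bE_\bU Y^4=O(1)$. View four pairs $e_1,\dots,e_4$ as a multigraph with $m$ vertices and $c$ components. The moment $\bE_\bU\prod_i\xi_{e_i}$ vanishes if some vertex has degree one, and it is always $O(N^{4-m+c})$. The surviving cases are $c=1$ with $2\le m\le4$, and $c=2$ with $m=4$. Each contributes $O(q^mN^{4-m+c})$ in total, which is $O(q^4N^2)$ because $N\le q^2$. This proves the claim.

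Let $\Lambda=\bE_\bU[L\mid f|_Q]-1$. Inequality \eqref{eq:transcript} below gives $\|\Lambda\|=O(\Delta)$. Splitting according to whether $|Y|\le T$, we get
\[
\frac\Delta2\le\bE_\bU[\Lambda Y]\le T\,\bE_\bU|\Lambda|+\frac{\|\Lambda\|\,(\bE_\bU Y^4)^{1/2}}T.
\]
For a large constant $T$ the last term is at most $\Delta/4$. Hence $\bE_\bU|\Lambda|=\Omega(\Delta)$.
\end{proof}

\subsection{Limitations and open questions}\label{sec:limits}
The exponent hidden in Proposition~\ref{prop:high} is of order $2^r$, with $r$ as in \eqref{eq:constants}. Our proof therefore gives no numerical guarantee at practical block lengths such as $n=128$. A version with small constants would require a finer division of the frequencies.

Theorem~\ref{thm:quantum} is tight when $q$ is of order $N$, but we do not claim that it is tight for smaller $q$. By Theorem~\ref{thm:main}, determining $\Adv^{\rm qu}(q)$ up to $O(1/N)$ amounts to bounding the correlation of a quantum algorithm with $\Psi_2+\Psi_4$.

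Finally, we use the independence of $\pi_1$ and $\pi_2$ throughout. The variant with $\pi_1=\pi_2$ \cite{CS18} has at most $N!$ tables, so the analogue of \eqref{eq:headline} is false for it.

\appendix
\section{Deferred proofs}\label{sec:deferred}
\subsection{Proof of Theorem~\ref{thm:classical}}
The lower bound is Lemma~\ref{lem:lower}. For the upper bound, we may assume that the distinguisher is deterministic and makes $q$ distinct queries. All expectations below are under $\bU$. Let $Q_t$ be the set of the first $t$ queries, and let $\cF_t$ be generated by their answers. The answers are independent and uniform, and so are the unqueried values given $\cF_t$. The likelihood ratio of the transcript is $\bE[L\mid\cF_q]$, so it suffices to prove
\begin{equation}\label{eq:transcript}
\big\|\bE[L\mid\cF_q]-1\big\|=O(q/N^{3/2}).
\end{equation}
If $g_S$ is a centered function of $f|_S$, then $\bE[g_S\mid\cF_t]=g_S\ind{S\subseteq Q_t}$. We treat the three parts of $L-1$ in turn.

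\paragraph{The remainder.}
We follow the argument of \cite{SS10}. Write $R_k=\sum_{|S|=k}g_S$ with centered $g_S$. Given $\cF_q$, the terms with $S\cap Q_q=\emptyset$ have mean zero and are orthogonal to each other. They are also orthogonal to the other terms, each of which depends on fewer than $k$ unqueried values. So
\[
\bE[R_k^2\mid\cF_q]\ge\bE[R_k\mid\cF_q]^2+\sum_{S\cap Q_q=\emptyset}\|g_S\|^2.
\]
Taking expectations gives
\[
\|\bE[R_k\mid\cF_q]\|^2\le\bE\sum_{x\in Q_q}\sum_{S\ni x}\|g_S\|^2.
\]
The law $\bP$ is invariant under translating the inputs by any $c\in G$, because $x\mapsto\pi_1(x+c)+c$ is again a uniform permutation. The function $\Psi_4$ is invariant as well. Hence the inner sum equals $k\|R_k\|^2/N$ for every $x$. By \eqref{eq:remainder},
\[
\sum_{k\ge3}\|\bE[R_k\mid\cF_q]\|\le\sqrt{q/N}\,\sum_{k\ge3}\sqrt k\,\|R_k\|=O\big(\sqrt q/N^{3/2}\big).
\]

\paragraph{Collisions.}
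Since the answers are independent and uniform, $\|\bE[\Psi_2\mid\cF_q]\|^2=\binom q2/(N-1)^3$.

\paragraph{Parallel collisions.}
Let $M_t$ be the sum of $\xi_e\xi_{e'}$ over all parallel $\{e,e'\}$ inside $Q_t$. This is a martingale, and $\bE[\Psi_4\mid\cF_q]=2M_q/N^3$. Fix $t<q$, and let $X$ be the next query, which is $\cF_t$-measurable. For $d\ne0$, let $Z_d$ be the sum of $\xi_e$ over the pairs $e\subseteq Q_t$ of direction $d$, and let $C_d$ be the number of those pairs on which $f$ collides. Then $|Z_d|\le N(C_d+1)$ and
\[
M_{t+1}-M_t=\sum_{y\in Q_t}\xi_{\{y,X\}}\,Z_{y+X}.
\]
Let $m_y$ be the number of $y'\in Q_t$ with $f(y')=f(y)$. Averaging over $f(X)$ and applying Cauchy--Schwarz,
\begin{align*}
\bE\big[(M_{t+1}-M_t)^2\mid\cF_t\big]
&\le N\sum_{v\in G}\Big(\sum_{y\in Q_t:\,f(y)=v}Z_{y+X}\Big)^2
\le N^3\sum_{y\in Q_t}m_y(C_{y+X}+1)^2\\
&\le N^3\Big(\sum_{y\in Q_t}m_y^2+4t+4\sum_{d\ne0}C_d^4\Big).
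\end{align*}
The multiplicity of each answer is distributed as $1+\mathrm{Bin}(t-1,1/N)$, so $\bE\sum_ym_y^2=O(t)$. Each query completes at most one pair of direction $d$, and that pair collides with conditional probability $1/N$. So $C_d$ is stochastically dominated by $\mathrm{Bin}(t,1/N)$, and $\bE C_d^4=O(t/N)$. The increment therefore has second moment $O(tN^3)$. Summing over $t$ gives $\bE M_q^2=O(q^2N^3)$, and $\|\bE[\Psi_4\mid\cF_q]\|=O(q/N^{3/2})$. This proves \eqref{eq:transcript}. \qed

\subsection{Proof of Theorem~\ref{thm:quantum}}
Let $p(f)\in[0,1]$ be the acceptance probability of a $q$-query quantum algorithm. Its advantage is $|\langle p,L-1\rangle|\le\TV(\bP,\bU)=O(N^{-1/2})$. By Theorem~\ref{thm:main}, it is also at most $|\langle p,\Psi_2\rangle|+|\langle p,\Psi_4\rangle|+O(1/N)$. We use two known facts.
\begin{itemize}
\item The function $p$ is a linear combination of functions that each depend on at most $2q$ values of $f$ \cite{BBCMW01}.
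\item Let $h:G\to[m]$ and $g:[m]\to G$ be independent uniform functions. Then a $q$-query quantum algorithm distinguishes $g\circ h$ from a uniform function with advantage $O(q^3/m)$ \cite{Zha12}.
\end{itemize}

As $m\to\infty$ with $N$ fixed, each pair $e$ is the only collision of $h$ with probability $1/m+o(1/m)$, and two or more collisions have probability $o(1/m)$. So $g\circ h$ has density $1+\frac1m\sum_e\xi_e+o(1/m)$ with respect to $\bU$. The second fact now gives $|\sum_e\langle p,\xi_e\rangle|=O(q^3)$, and hence $|\langle p,\Psi_2\rangle|=O(q^3/N^2)$.

Next fix a direction $d\ne0$. The pairs of direction $d$ partition $G$, so the product $\prod_e(1+t\xi_e)$ over these pairs is a probability density for $0\le t\le1$. The polynomial
\[
P_d(t)=\Big\langle p,\prod_e(1+t\xi_e)\Big\rangle
\]
therefore takes values in $[0,1]$ on $[0,1]$. By the first fact, it has degree at most $q$. Markov's inequality for polynomials, applied twice, gives $|P_d''(0)|\le4q^4$. Since $\langle p,\Psi_4\rangle=N^{-3}\sum_{d\ne0}P_d''(0)$, we conclude that $|\langle p,\Psi_4\rangle|\le4q^4/N^2$. \qed

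\begin{thebibliography}{CDNPS23}
\bibitem[BBC+01]{BBCMW01} R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de Wolf. Quantum lower bounds by polynomials. \emph{J. ACM} 48 (2001).
\bibitem[BGGJ26]{BGGJ26} R.~Bhaumik, C.~Guo, X.~Guo, and A.~Jha. Indistinguishability of sum of permutations: a Fourier analytic route to classical and quantum security. arXiv:2609.35421, 2026.
\bibitem[BKR98]{BKR98} M.~Bellare, T.~Krovetz, and P.~Rogaway. Luby--Rackoff backwards: increasing security by making block ciphers non-invertible. EUROCRYPT 1998.
\bibitem[CDNPS23]{CDNPS23} B.~Cogliati, A.~Dutta, M.~Nandi, J.~Patarin, and A.~Saha. Proof of mirror theory for a wide range of $\xi_{\max}$. EUROCRYPT 2023.
\bibitem[CHJ26]{CHJ26} W.~Choi, M.~Hhan, and J.~Jang. Quantum security of XOR of permutations via Fourier analysis. arXiv:2609.34413, 2026.
\bibitem[CS16]{CS16} B.~Cogliati and Y.~Seurin. EWCDM: an efficient, beyond-birthday secure, nonce-misuse resistant MAC. CRYPTO 2016.
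\bibitem[CS18]{CS18} B.~Cogliati and Y.~Seurin. Analysis of the single-permutation encrypted Davies--Meyer construction. \emph{Des. Codes Cryptogr.} 86 (2018).
\bibitem[DHT17]{DHT17} W.~Dai, V.~T. Hoang, and S.~Tessaro. Information-theoretic indistinguishability via the chi-squared method. CRYPTO 2017.
\bibitem[Din24]{Din24} I.~Dinur. Tight indistinguishability bounds for the XOR of independent random permutations by Fourier analysis. EUROCRYPT 2024.
\bibitem[Ebe17]{Ebe17} S.~Eberhard. More on additive triples of bijections. arXiv:1704.02407, 2017.
\bibitem[EMM19]{EMM19} S.~Eberhard, F.~Manners, and R.~Mrazovi\'c. Additive triples of bijections, or the toroidal semiqueens problem. \emph{J. Eur. Math. Soc.} 21 (2019).
\bibitem[EMM23]{EMM23} S.~Eberhard, F.~Manners, and R.~Mrazovi\'c. Transversals in quasirandom latin squares. \emph{Proc. Lond. Math. Soc.} 127 (2023).
\bibitem[HNW24]{HNW24} Y.~Han and J.~Niles-Weed. Approximate independence of permutation mixtures. arXiv preprint, 2024.
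\bibitem[HWKS98]{HWKS98} C.~Hall, D.~Wagner, J.~Kelsey, and B.~Schneier. Building PRFs from PRPs. CRYPTO 1998.
\bibitem[MN17]{MN17} B.~Mennink and S.~Neves. Encrypted Davies--Meyer and its dual: towards optimal security using mirror theory. CRYPTO 2017.
\bibitem[Pat10]{Pat10} J.~Patarin. Introduction to mirror theory: analysis of systems of linear equalities and linear non equalities for cryptography. Cryptology ePrint Archive 2010/287.
\bibitem[SS10]{SS10} O.~Schramm and J.~E. Steif. Quantitative noise sensitivity and exceptional times for percolation. \emph{Ann. of Math.} 171 (2010).
\bibitem[Zha12]{Zha12} M.~Zhandry. How to construct quantum random functions. FOCS 2012.
\bibitem[Zha15]{Zha15} M.~Zhandry. A note on the quantum collision and set equality problems. \emph{Quantum Inf. Comput.} 15 (2015).
\end{thebibliography}

\end{document}
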